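\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathscr D}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Local Velocity Moments and Convergence Rate of Degenerate Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the Grothaus--Wang theorem on the convergence rate of stochastic Hamiltonian systems under weak Poincar\'e inequalities. The semigroup is tested against finitely many compactly supported functions of the velocity. As a consequence, the radial symmetry and moment conditions on the kinetic energy are removed, and the rate is governed by the larger of the two rate functions instead of their composition.
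\end{abstract}
\noindent AMS subject Classification: 60H10, 37A25, 47D07.\\
\noindent Keywords: Degenerate diffusion, hypocoercivity, weak Poincar\'e inequality, velocity moments.

\section{Introduction}

Let $d_1,d_2\ge1$, and let $V_i\in C^2(\R^{d_i})$ have $\e^{-V_i}$ integrable, $i=1,2$. We normalize $V_i$ so that $\mu_i(\dd x):=\e^{-V_i(x)}\dd x$ is a probability measure. R\"ockner and Wang \cite[Theorem 3.1]{RW} showed that every such measure satisfies a weak Poincar\'e inequality
\begin{equation}\label{WP}
\Var_{\mu_i}(g)\le\alpha_i(r)\mu_i(|\nabla g|^2)+r\|g\|_{\osc}^2,\qquad r>0,\ g\in C_b^1(\R^{d_i}),
\end{equation}
with a decreasing function $\alpha_i:(0,\infty)\to[1,\infty)$. Here $\|g\|_\osc:=\operatorname{ess\,sup}g-\operatorname{ess\,inf}g$. For a reversible diffusion, such an inequality gives a convergence rate directly. We are concerned with the degenerate equation
\begin{equation}\label{SDE}
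\begin{cases}
\dd X_t=Q\nabla V_2(Y_t)\,\dd t,\\
\dd Y_t=\sqrt2\,\dd B_t-\big(Q^*\nabla V_1(X_t)+\nabla V_2(Y_t)\big)\dd t,
\end{cases}
\end{equation}
where $Q$ is a $d_1\times d_2$-matrix and $B_t$ is a Brownian motion on $\R^{d_2}$. Let $P_t$ be its semigroup and $\mu:=\mu_1\times\mu_2$. The problem is to find $\xi(t)\to0$ such that
\begin{equation}\label{WC}
\Var_\mu(P_tf)\le\xi(t)\|f\|_\osc^2,\qquad t\ge0,\ f\in L^\infty(\mu).
\end{equation}

For quadratic $V_2$, exponential convergence is treated in \cite{Vi,DMS,GS} and sub-exponential convergence in \cite{HW}. Grothaus and Wang \cite{GW} allowed both measures to have heavy tails, under the following assumption.
\begin{enumerate}
\item[$(H)$] $QQ^*$ is invertible, and $|\nabla^2V_i|\le M(1+|\nabla V_i|^{\tau_i})$ with $M>0$ and $\tau_1=1\le\tau_2<2$. Also $\mu_2(|\nabla V_2|^4)<\infty$, and $V_2(y)=\Phi(|\sigma y-b|^2)$, where $\sigma$ is an invertible matrix, $b\in\R^{d_2}$, and $\Phi\in C^3([0,\infty))$ is increasing with
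$$\sup_{r\ge0}\Big|\Phi'(r)+2r\Phi''(r)-\frac{2r\Phi'''(r)+(d_2+2)\Phi''(r)}{\Phi'(r)}\Big|<\infty.$$
\end{enumerate}
Their main result \cite[Theorem 1.1]{GW} says that \eqref{SDE} is then non-explosive, $\mu$ is invariant, and \eqref{WC} holds for
\begin{equation}\label{old}
\xi(t)=c_1\inf\Big\{r>0:\ c_2t\ge\alpha_1(r)^2\alpha_2\Big(\frac r{\alpha_1(r)^2}\Big)\log\frac1r\Big\}.
\end{equation}
The proof extends the Hilbert space method of \cite{DMS,GS} by a subordination lemma. To apply it to \eqref{SDE}, it quotes an essential m-dissipativity theorem, a construction of the associated process and weighted elliptic estimates, and it relies on computations with the radial function $V_2$.

Bertram and Grothaus \cite{BG} carried this scheme over to multiplicative noise, and Bouin, Dolbeault and Ziviani \cite{BDZ} adapted \cite{DMS} to weakly confining model potentials. A streamlined version of \cite{DMS} for Gaussian $\mu_2$ and bounded $\alpha_1$ is given in \cite{FLL}. A second approach, going back to \cite{AAMN}, solves a divergence equation in space-time. It was applied to weak confinement by Dietert \cite{Di}, and by Brigati, Stoltz, Wang and Wang \cite{BSWW}, who assume a weighted Poincar\'e inequality and that $\nabla V_1$ and $\nabla^2V_1$ are bounded.

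We give a direct proof, which needs only the following part of $(H)$.
\begin{enumerate}
\item[$(H')$] $QQ^*$ is invertible, $V_2(y)\to\infty$ as $|y|\to\infty$, and for some $M\ge1$,
$$|\nabla^2V_1|\le M(1+|\nabla V_1|),\qquad \Delta V_2\le M+|\nabla V_2|^2.$$
\end{enumerate}
To see that $(H)$ implies $(H')$, note that the increasing function $\Phi$ is unbounded because $\e^{-V_2}$ is integrable, and that the bound on $\Delta V_2$ follows from $\tau_2<2$.

\begin{thm}\label{T1}
Assume $(H')$. Then \eqref{SDE} is non-explosive and $\mu$ is invariant for $P_t$. There are constants $c_1,c_2>0$ such that \eqref{WC} holds for
\begin{equation}\label{new}
\xi(t)=c_1\inf\Big\{r>0:\ c_2t\ge\big(\alpha_1(r)\vee\alpha_2(r)\big)\log\frac1r\Big\},
\end{equation}
and $\xi(t)\to0$ as $t\to\infty$.
\end{thm}

\paragraph{Remark 1.1.} (1) Since the $\alpha_i\ge1$ are decreasing, we have
$$\alpha_1(r)\vee\alpha_2(r)\le\alpha_1(r)^2\alpha_2\big(r/\alpha_1(r)^2\big).$$
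So Theorem \ref{T1} contains \cite[Theorem 1.1]{GW}. For bounded $\alpha_2$ it also gives the improvement asked for in \cite[Remark 1.1(1)]{GW}.

(2) The idea is as follows. Integrate $P_tf$ in $y$ against suitable compactly supported functions, to get a density $\rho_t(x)$ and a current $j_t(x)$ with
$$j\approx0,\qquad\partial_t\rho\approx0,\qquad\partial_tj\approx\nabla\rho.$$
By the Poincar\'e inequality on a ball, all three errors are bounded by the dissipation $\|\nabla_yP_tf\|$, whatever the tails of $\mu_2$. Differentiating a single scalar product of $j$ and $\rho$ then controls $\nabla\rho$. The inequalities \eqref{WP} enter only at the end, once each.

(3) Several ingredients are known. The scalar product just mentioned is a variant of the corrector of H\'erau \cite{He} and Dolbeault, Mouhot and Schmeiser \cite{DMS}. Compactly supported biorthogonal test functions of the velocity are used in \cite{AAMN,DHHM,Di}, and weighted velocity averages for heavy tails in \cite{BM}. Lemma \ref{L1} is known from \cite[Lemma A.24]{Vi} and \cite{DMS}; we include its proof. Theorem \ref{T2} is a version of Datko's argument \cite{Da}, and a similar criterion appears in \cite{Di}. The point that appears to be new is to use a compactly supported moment as the density in the corrector, in place of the projection $\int P_tf\,\dd\mu_2$. This is what removes the conditions on $V_2$ and separates $\alpha_1$ from $\alpha_2$.

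\paragraph{Example 1.1.} Substitution in \eqref{new} and \eqref{old} gives the following rates.
\begin{enumerate}
\item[{\bf(A)}] If $\alpha_i(r)=c(\log(\e+r^{-1}))^{a_i}$ with $a_i\ge0$, then \eqref{WC} holds with $\xi(t)=c_1\exp(-c_2t^\gamma)$ for $\gamma^{-1}=1+a_1\vee a_2$. Formula \eqref{old} gives $\gamma^{-1}=1+2a_1+a_2$.
\item[{\bf(B)}] If $\alpha_i(r)=c(1+r^{-\theta_i})$ with $\theta_i>0$, then \eqref{WC} holds with $\xi(t)=c_1\big(\frac{\log(\e+t)}{1+t}\big)^\gamma$ for $\gamma^{-1}=\theta_1\vee\theta_2$. Formula \eqref{old} gives $\gamma^{-1}=2\theta_1+\theta_2+2\theta_1\theta_2$.
\end{enumerate}

Section 2 contains an elementary decay criterion, and Section 3 verifies it for \eqref{SDE}. Apart from basic stochastic calculus and Sobolev space theory, the proof uses only the Poincar\'e inequality on a ball and interior $H^2$-regularity for the Laplacian. Section 4 is not needed for Theorem \ref{T1}. It shows that the same criterion gives a short proof of the abstract result \cite[Theorem 2.1]{GW}.

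\section{A general framework}

Let $P_t$ be a contraction $C_0$-semigroup on a Hilbert space $\HH$. Let $\D_0\subset\HH$ be a $P_t$-invariant set, and let $\Psi:\D_0\to[0,\infty]$ satisfy $\Psi(P_tf)\le\Psi(f)$.

\begin{thm}\label{T2}
Suppose that for some $C\ge1$ and $\alpha:(0,\infty)\to[1,\infty)$,
\begin{equation}\label{crit}
\int_0^t\|P_sf\|^2\dd s\le C\big(\alpha(r)\|f\|^2+tr\Psi(f)\big),\qquad t,r>0,\ f\in\D_0.
\end{equation}
Then $\|P_tf\|^2\le\xi(t)(\|f\|^2+\Psi(f))$ for all $t\ge0$ and $f\in\D_0$, where
$$\xi(t):=3C\inf\Big\{r>0:\ t\ge\e C\alpha(r)\log\frac1r\Big\}\to0\quad\text{as }t\to\infty.$$
\end{thm}

\begin{proof}
Fix $r>0$ and let $T=\e C\alpha(r)$. As $\|P_sf\|$ decreases in $s$, \eqref{crit} gives
$$\|P_Tf\|^2\le\e^{-1}\|f\|^2+Cr\Psi(f).$$
Iterating $\lfloor t/T\rfloor$ times, we get $\|P_tf\|^2\le\e^{1-t/T}\|f\|^2+2Cr\Psi(f)$. If $t\ge T\log\frac1r$, this is at most $3Cr(\|f\|^2+\Psi(f))$. Each fixed $r$ satisfies this condition for large $t$, so $\xi(t)\to0$.
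\end{proof}

\section{Proof of Theorem \ref{T1}}

Write $z=(x,y)\in\R^d$ with $d=d_1+d_2$, and put
$$Z_t=(X_t,Y_t),\qquad V(z)=V_1(x)+V_2(y),\qquad W(x)=1+|\nabla V_1(x)|.$$
The norm and inner product of $L^2(\mu)$ are denoted by $\|\cdot\|$ and $\la\cdot,\cdot\ra$. They are also used for functions of $x$ alone and for vector fields. The letter $C$ stands for constants depending only on $Q,V_1,V_2$.

The generator of \eqref{SDE} is $L=S-A$, where
$$S=\Delta_y-\nabla_yV\cdot\nabla_y,\qquad A=(Q^*\nabla_xV)\cdot\nabla_y-(Q\nabla_yV)\cdot\nabla_x.$$
The vector field $A$ is divergence free and $AV=0$. Hence, with $L^*:=S+A$,
\begin{equation}\label{ibp}
\mu(gLf)=\mu(fL^*g),\qquad\mu(fLf)=-\mu(|\nabla_yf|^2),\qquad f,g\in C_c^\infty(\R^d).
\end{equation}
These identities remain true when $V$ is replaced by any $C^2$-function on $\R^d$.

\subsection{Preparations}

\begin{prp}\label{P1}
The solution to \eqref{SDE} is non-explosive and $\mu$ is invariant. For $f\in C_c^\infty(\R^d)$, the curve $f_t:=P_tf$ is $C^1$ in $L^2(\mu)$ and satisfies
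\begin{equation}\label{weak}
\la\dot f_t,g\ra=\la f_t,L^*g\ra,\qquad g\in C_c^\infty(\R^d).
\end{equation}
Moreover, $f_t(x,\cdot)$ has a weak gradient for a.e.\ $(t,x)$, and
\begin{equation}\label{energy}
2\int_0^\infty\|\nabla_yf_t\|^2\dd t\le\|f\|^2.
\end{equation}
\end{prp}

\begin{proof}
(a) We first show that $V_1\to\infty$ at infinity. By $(H')$, $\log W$ is $M$-Lipschitz. So Taylor's formula gives, with $\kappa=M\e^M$,
$$V_1(x+v)-V_1(x)\le v\cdot\nabla V_1(x)+\kappa|v|^2W(x),\qquad|v|\le1.$$
Take a unit vector $\omega$ with $\nabla V_1(x)=-|\nabla V_1(x)|\omega$. The set $\{v:\kappa|v|^2\le v\cdot\omega\}$ is a ball of radius $1/(2\kappa)$ inside the unit ball, and on it the right side is at most $1$. Thus $\e^{-V_1(x)}\le C\mu_1(B(x,1))\to0$ as $|x|\to\infty$.

Therefore $V$ has compact sublevel sets, and $LV=\Delta V_2-|\nabla V_2|^2\le M$. By It\^o's formula, $\tau_n:=\inf\{t:V(Z_t)\ge n\}$ satisfies
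$$(n-\inf V)\,\mathbb P^z(\tau_n\le t)\le V(z)-\inf V+Mt.$$
Letting $n\to\infty$ proves non-explosion.

(b) Take $U_n\in C_c^\infty(\R^d)$ converging to $V$ in $C^1$ on compact sets. Define $L_n,L_n^*,Z_t^n,P_t^n$ with $U_n$ in place of $V$, and let $m_n(\dd z)=\e^{-U_n(z)}\dd z$. The drift of $L_n$ is in $C_c^\infty$ and the noise is additive. So $f_t^n:=P_t^nf$ is a smooth solution of $\partial_tf_t^n=L_nf_t^n$. It decays at a Gaussian rate in $z$, together with its derivatives and locally uniformly in $t$. Indeed, the derivatives of $Z_t^n$ in the initial point $z$ have non-random bounds, and $|Z_t^n-z|\le c_nt+\sqrt2|B_t|$. We may therefore integrate by parts as in \eqref{ibp}, and obtain
\begin{gather*}
m_n(f_t^n)=m_n(f),\qquad m_n(gf_t^n)-m_n(gf)=\int_0^tm_n(f_s^nL_n^*g)\,\dd s,\\
2\int_0^\infty m_n(|\nabla_yf_t^n|^2)\,\dd t\le m_n(f^2).
\end{gather*}
By (a), each path of $Z$ is bounded on $[0,t]$. The drifts converge locally uniformly to a locally Lipschitz limit, so Gronwall's lemma gives $Z_t^n\to Z_t$ pathwise. Hence $f_t^n\to f_t$ pointwise and boundedly.

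Now let $n\to\infty$ in the three relations. For $f\ge0$, the first one and Fatou's lemma give $\mu(P_tf)\le\mu(f)$. Thus $\mu P_t\le\mu$, and equality holds since both are probability measures. In particular, $P_t$ is a contraction $C_0$-semigroup on $L^2(\mu)$. It\^o's formula gives $f_t=f+\int_0^tP_sLf\,\dd s$, so $f_t$ is $C^1$ in $L^2(\mu)$, and the second relation yields \eqref{weak}. The third yields \eqref{energy}, by weak compactness and lower semicontinuity in $L^2((0,\infty)\times K)$ for compact sets $K\uparrow\R^d$.
\end{proof}

Let $H^1$ be the Sobolev space of $\mu_1$, with norm $\|\phi\|_1^2=\|\phi\|^2+\|\nabla\phi\|^2$. By cutting off and mollifying, $C_c^\infty(\R^{d_1})$ is dense in $H^1$. For a vector field $w$ put $\nabla^*w=w\cdot\nabla V_1-\operatorname{div}w$. Let $G=\nabla^*\nabla$ be the self-adjoint operator of the Dirichlet form $\|\nabla\phi\|^2$ on $H^1$, and set
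$$E(u):=\|\nabla u\|^2+\|Gu\|^2,\qquad u\in\D(G).$$

\begin{lem}\label{L1}
For $\phi\in H^1$ we have $\|W\phi\|\le C\|\phi\|_1$. For $u\in\D(G)$ we have $\nabla u\in H^1$ and $\|\nabla u\|_1^2\le CE(u)$.
\end{lem}

\begin{proof}
For $\phi\in C_c^\infty$, integration by parts and $(H')$ give
$$\|\phi\nabla V_1\|^2=\mu_1\big(\phi^2\Delta V_1+2\phi\nabla\phi\cdot\nabla V_1\big)\le C\|W\phi\|\,\|\phi\|_1.$$
Hence $\|W\phi\|^2\le C\|W\phi\|\,\|\phi\|_1$, and the first claim follows by density.

For $u\in C_c^\infty$, pair the identity $\nabla Gu=G\nabla u+(\nabla^2V_1)\nabla u$ with $\nabla u$. Using the first claim, we get
$$\|\nabla u\|_1^2=E(u)-\la(\nabla^2V_1)\nabla u,\nabla u\ra\le E(u)+C\sqrt{E(u)}\,\|\nabla u\|_1,$$
which is the second claim for such $u$. It remains to see that $C_c^\infty$ is a core of $G$. If $u\in\D(G)$, then $\Delta u\in L^2_{\rm loc}$, so $u\in H^2_{\rm loc}$. Let $h_n=h(\cdot/n)$, where $h\in C_c^\infty$ equals $1$ near $0$. Since $|Gh_n|\le CW/n$ and $Wu\in L^2(\mu_1)$, we have
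$$G(h_nu)=h_nGu-2\nabla h_n\cdot\nabla u+uGh_n\to Gu\quad\text{in }L^2(\mu_1).$$
Mollifying $h_nu$ finishes the proof.
\end{proof}

\subsection{Local velocity moments}

There are $\varphi_0,\dots,\varphi_{d_1}\in C_c^\infty(\R^{d_2})$ such that
\begin{equation}\label{dual}
\mu_2(\varphi_i)=\delta_{i0},\qquad\mu_2\big(\varphi_i(Q\nabla V_2)_k\big)=\delta_{ik},\qquad0\le i\le d_1,\ 1\le k\le d_1.
\end{equation}
For this it is enough that $1$ and the components of $Q\nabla V_2$ are linearly independent. Suppose that $a+(Q^*v)\cdot\nabla V_2\equiv0$. Evaluating at a minimum of $V_2$ gives $a=0$. Then $V_2$ is constant in the direction $Q^*v$, and $(H')$ forces $Q^*v=0$ and $v=0$.

For $\chi\in C_c(\R^{d_2})$, define the bounded operator $\pi_\chi:L^2(\mu)\to L^2(\mu_1)$ by
$$\pi_\chi g(x)=\int\chi(y)g(x,y)\,\mu_2(\dd y).$$
Fix $f\in C_c^\infty(\R^d)$, and put
$$\rho_t=\pi_{\varphi_0}f_t,\qquad j_t=(\pi_{\varphi_i}f_t)_{1\le i\le d_1},\qquad D_t=\|\nabla_yf_t\|.$$

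\begin{lem}\label{L2}
For a.e.\ $t$, all functions $\phi\in H^1$ and all vector fields $w\in H^1$,
$$\|j_t\|\le CD_t,\qquad|\la\dot\rho_t,\phi\ra|\le CD_t\|\phi\|_1,\qquad|\la\dot j_t,w\ra-\la\rho_t,\nabla^*w\ra|\le CD_t\|w\|_1.$$
\end{lem}

\begin{proof}
Let $\chi\in C_c(\R^{d_2})$. The function $\chi-\mu_2(\chi)\varphi_0$ has $\mu_2$-mean zero and is supported in a ball. When we integrate it against $f_t(x,\cdot)$, we may thus subtract the average of $f_t(x,\cdot)$ over that ball. The Poincar\'e inequality on the ball, squared and integrated in $x$, gives
\begin{equation}\label{local}
\|\pi_\chi f_t-\mu_2(\chi)\rho_t\|\le C_\chi D_t.
\end{equation}
Taking $\chi=\varphi_i$ for $i\ge1$ proves the first bound.

Next, let $\varphi$ be one of $\varphi_0,\dots,\varphi_{d_1}$ and $\phi\in C_c^\infty(\R^{d_1})$. By \eqref{weak} with $g=\phi(x)\varphi(y)$,
$$\la\pi_\varphi\dot f_t,\phi\ra=\la\pi_{S\varphi}f_t,\phi\ra+\la\pi_{Q\nabla\varphi}f_t,\phi\nabla V_1\ra-\la\pi_{\varphi Q\nabla V_2}f_t,\nabla\phi\ra.$$
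Integration by parts gives $\mu_2(S\varphi)=0$ and $\mu_2(Q\nabla\varphi)=\mu_2(\varphi Q\nabla V_2)=:v$. Applying \eqref{local} to each of the three terms, we find
$$\big|\la\pi_\varphi\dot f_t,\phi\ra-\la\rho_t,\nabla^*(\phi v)\ra\big|\le CD_t\big(\|W\phi\|+\|\nabla\phi\|\big).$$
By Lemma \ref{L1}, the right side is at most $CD_t\|\phi\|_1$, and the inequality extends to $\phi\in H^1$. By \eqref{dual}, $v=0$ for $\varphi=\varphi_0$, and $v$ is the $i$-th unit vector for $\varphi=\varphi_i$, $i\ge1$. This gives the other two bounds.
\end{proof}

\subsection{Proof of the convergence rate}

\begin{proof}[Proof of Theorem \ref{T1}]
In view of Proposition \ref{P1}, only the rate remains to be proved. Keep $f\in C_c^\infty(\R^d)$, and let
$$u_t=(I+G)^{-1}\rho_t,\qquad F(t)=\la j_t,\nabla u_t\ra.$$
Since $(I+G)^{-1}$ is bounded from $L^2(\mu_1)$ to $H^1$, the function $F$ is $C^1$ and $|F|\le C\|f\|^2$. By Lemma \ref{L2},
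$$\|\dot u_t\|_1^2=\la\dot\rho_t,\dot u_t\ra\le CD_t\|\dot u_t\|_1,\qquad\text{so that}\quad\|\nabla\dot u_t\|\le CD_t.$$
Also $\la\rho_t,\nabla^*\nabla u_t\ra=\la u_t+Gu_t,Gu_t\ra=E(u_t)$. Hence Lemma \ref{L2} with $w=\nabla u_t$ and Lemma \ref{L1} give, for a.e.\ $t$,
\begin{align*}
F'(t)&=\la\dot j_t,\nabla u_t\ra+\la j_t,\nabla\dot u_t\ra\\
&\ge E(u_t)-CD_t\sqrt{E(u_t)}-CD_t^2\ge\tfrac12E(u_t)-CD_t^2.
\end{align*}
Integrating and using \eqref{energy}, we arrive at the key estimate
\begin{equation}\label{key}
\int_0^\infty\big(E(u_t)+D_t^2\big)\dd t\le C\|f\|^2.
\end{equation}

We now apply \eqref{WP}. By cutting off and mollifying, it holds for every bounded $g$ with weak gradient in $L^2(\mu_i)$, with $4r\|g\|_\infty^2$ as the last term. The resolvent $(I+G)^{-1}$ of a Dirichlet form contracts $L^\infty$, so $\|u_t\|_\infty\le\|\rho_t\|_\infty\le C\|f\|_\infty$. Thus
$$\Var_{\mu_1}(u_t)\le\alpha_1(r)\|\nabla u_t\|^2+Cr\|f\|_\infty^2.$$
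Let $\bar f_t(x)=\mu_2(f_t(x,\cdot))$. As $\mu_2(\varphi_0)=1$, we have $f_t-\rho_t=(I-\pi_{\varphi_0})(f_t-\bar f_t)$, and so
$$\|f_t-\rho_t\|^2\le C\|f_t-\bar f_t\|^2\le C\big(\alpha_2(r)D_t^2+r\|f\|_\infty^2\big).$$
Put $\alpha=\alpha_1\vee\alpha_2$. From $f_t=(f_t-\rho_t)+Gu_t+u_t$ we conclude that
$$\Var_\mu(f_t)\le C\alpha(r)\big(E(u_t)+D_t^2\big)+Cr\|f\|_\infty^2.$$
Together with \eqref{key}, this gives
$$\int_0^t\Var_\mu(P_sf)\,\dd s\le C\big(\alpha(r)\|f\|^2+tr\|f\|_\infty^2\big),\qquad t,r>0.$$
The inequality extends to all $f\in L^\infty(\mu)$, since such an $f$ is an $L^2(\mu)$-limit of $C_c^\infty$-functions bounded by $\|f\|_\infty$. So Theorem \ref{T2} applies with $\D_0=\{f\in L^\infty(\mu):\mu(f)=0\}$ and $\Psi(f)=\|f\|_\infty^2$. On $\D_0$ we have $\|f\|\le\|f\|_\infty\le\|f\|_\osc$. Applying the result to $f-\mu(f)$ proves \eqref{WC} with $\xi$ as in \eqref{new}.
\end{proof}

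\section{The Hilbert space theorem}

We recall the setting of \cite[Section 2]{GW}; the notation of Section 3 is no longer in force. Let $P_t=\e^{tL}$ be a contraction $C_0$-semigroup on $\HH=\HH_1\oplus\HH_2$, with orthogonal projections $\pi_1,\pi_2$. Suppose that $L=S-A$ on a core $\D$, where $S$ is symmetric and $A$ is antisymmetric, and use the same letters for their closures. Let $\Psi:\HH\to[0,\infty]$. The assumptions are as follows.
\begin{enumerate}
\item[$(H1)$] $\HH_1\subset\D(S)$ and $S\pi_1=0$.
\item[$(H2)$] $\pi_1\D\subset\D(A)$, and $\pi_1A\pi_1=0$ on $\D$.
\end{enumerate}
Then $K:=A\pi_1$ is closed and densely defined. Let $G=K^*K$, and let $B=K^*(I+KK^*)^{-1}$, which is the bounded extension of $(I+G)^{-1}K^*$.
\begin{enumerate}
\item[$(H3)$] $\D\subset\D(G)$, and there is $N\ge1$ such that, for $f\in\D$, both $\la BS\pi_2f,\pi_1f\ra$ and $-\la BA\pi_2f,\pi_1f\ra$ are at most $\frac N2\|\pi_1f\|\,\|\pi_2f\|$.
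\item[$(H4)$] Each $f\in\D(L)$ is the limit in $\HH$ of a sequence $f_n\in\D$ with $\limsup\la-Lf_n,f_n\ra\le\la-Lf,f\ra$ and $\limsup\Psi(f_n)\le\Psi(f)$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 2.1]{GW}}]
Assume $(H1)$--$(H4)$, and that $P_t$, $\e^{-tG}$ and $\pi_1$ do not increase $\Psi$. Let $\alpha_1,\alpha_2:(0,\infty)\to[1,\infty)$ be decreasing functions such that, for all $r>0$,
\begin{align}
\|\pi_1f\|^2&\le\alpha_1(r)\|Kf\|^2+r\Psi(\pi_1f),&&f\in\D(K),\label{W1}\\
\|\pi_2f\|^2&\le\alpha_2(r)\la-Sf,f\ra+r\Psi(f),&&f\in\D.\label{W2}
\end{align}
Then $\|P_tf\|^2\le\xi(t)(\|f\|^2+\Psi(f))$ for $f\in\D(L)$, with $\xi$ of the form \eqref{old}.
\end{thm}

\begin{proof}
Here $C$ depends only on $N$. Put
$$J(f)=\la G(I+G)^{-1}\pi_1f,\pi_1f\ra,\qquad\Gamma(f)=\la BLf,f\ra+\la Bf,Lf\ra.$$
Since $K$ vanishes on $\HH_2$, we have $B=\pi_1B$, and $G$ commutes with $\pi_1$. The spectral theorem gives $\|B\|\le1$ and $\|KB\|\le1$. Let $f\in\D$. By $(H2)$, $K^*\pi_1f=-\pi_1A\pi_1f=0$, so $Bf=B\pi_2f$. Hence, by $(H1)$,
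\begin{align*}
\la Bf,Lf\ra&=\la KB\pi_2f,f\ra,\\
\la BLf,f\ra&=\la BS\pi_2f-BA\pi_2f,\pi_1f\ra-J(f).
\end{align*}
With $(H3)$ and the core property, this gives
\begin{equation}\label{J}
J(f)\le(N+1)\|\pi_2f\|\,\|f\|-\Gamma(f),\qquad f\in\D(L).
\end{equation}

Let $v=\e^{-G}\pi_1f$. For $\lambda\ge0$ we have $\lambda\e^{-2\lambda}\le\frac\lambda{1+\lambda}$ and $(1-\e^{-\lambda})^2\le\frac{2\lambda}{1+\lambda}$. So $\|Kv\|^2\le J(f)$ and $\|\pi_1f-v\|^2\le2J(f)$. Applying \eqref{W1} to $v$, we get
$$\|\pi_1f\|^2\le6\alpha_1(r)J(f)+2r\Psi(f).$$
Add $\|\pi_2f\|^2$ to both sides, insert \eqref{J} and use Young's inequality. This yields
$$\|f\|^2\le C\alpha_1(r)^2\|\pi_2f\|^2-12\alpha_1(r)\Gamma(f)+4r\Psi(f).$$
By $(H4)$, \eqref{W2} holds on $\D(L)$ with $L$ in place of $S$. We use it with $r/\alpha_1(r)^2$ in place of $r$. Writing $\alpha(r)=\alpha_1(r)^2\alpha_2(r/\alpha_1(r)^2)$, we obtain
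$$\|f\|^2\le C\alpha(r)\la-Lf,f\ra-12\alpha_1(r)\Gamma(f)+Cr\Psi(f),\qquad f\in\D(L).$$
Now replace $f$ by $P_sf$ and integrate over $s\in[0,t]$. The terms $2\la LP_sf,P_sf\ra$ and $\Gamma(P_sf)$ are the derivatives of $\|P_sf\|^2$ and $\la BP_sf,P_sf\ra$, and both of these are bounded in absolute value by $\|f\|^2$. So \eqref{crit} holds on $\D_0=\D(L)$, and Theorem \ref{T2} completes the proof.
\end{proof}

\end{document}
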